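\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Cc}{\mathcal{C}_c}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coz}{coz}

\title[Invertible ideals as locally constant functions]{Invertible ideals of almost Dedekind domains as locally constant functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Spirito's theorem that the group $\Inv(R)$ of invertible ideals of an SP-scattered almost Dedekind domain is free and is a direct sum of groups of continuous functions, indexed by the chain of critical sets. The proof rests on the fact that the ratio of the functions associated to two invertible ideals is locally constant, and on a version of N\"obeling's theorem for rational-valued functions, which we prove in full. It uses neither radical factorization nor the Baire category theorem, and it shows directly that $\Inv(R)$ is free for every almost Dedekind domain.
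\end{abstract}

\maketitle

\section{Introduction}

An integral domain $R$ is \emph{almost Dedekind} if its localizations at the maximal ideals are discrete valuation rings. An invertible ideal $I$ of such a domain is determined by its valuations, that is, by an integer-valued function $\nu_I$ on the maximal space $\M$. When $R$ is Dedekind these functions have finite support, and the group $\Inv(R)$ of invertible ideals is free on $\M$. In general, $\nu_I$ may be unbounded, and it may be discontinuous with respect to the inverse topology of $\M$.

Heubo-Kwegna, Olberding and Reinhart \cite[Theorem 5.1]{HOR} treated the domains with nonzero Jacobson radical in which every proper ideal is a product of radical ideals. There the $\nu_I$ are exactly the continuous functions $\M\to\Z$, and $\Inv(R)$ is free because, by N\"obeling's theorem \cite{Nob}, the bounded integer-valued functions on any set form a free group. To go further, Spirito \cite{Sp1} introduced a transfinite chain of sets $\Crit_i(R)\subseteq\M$, and called $R$ \emph{SP-scattered} when some $\Crit_\alpha(R)$ is empty. His main result \cite[Theorem 5.9]{Sp1} is that in this case $\Inv(R)$ is free and
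\begin{equation}\label{eq:main}
\Inv(R)\simeq\bigoplus_{i<\alpha}\Cc(\Crit_i(R)\setminus\Crit_{i+1}(R),\Z),
\end{equation}
where $\Cc$ denotes continuous functions with compact support. The proof characterizes the continuity of $\nu_I$ through radical factorization, uses this to compute the kernels of the extension maps along a tower of overrings, and applies N\"obeling's theorem to each kernel. He later showed, by a Baire category argument, that all almost Dedekind domains are SP-scattered \cite[Theorem 5.1]{Sp2}. The same method is carried to higher dimension in \cite{Sp3}, and some domains with non-discrete localizations are studied in \cite{Sp4}.

In this paper we prove the theorem without locating the points where $\nu_I$ is continuous. The starting point is that a \emph{ratio} $\nu_I/\nu_A$ is locally constant wherever it is defined. Its values are rational numbers, but at each point their denominators are bounded independently of $I$. We show that such a pointwise bound is enough for freeness (Proposition \ref{prop:free}). The argument is a single induction, which proves N\"obeling's theorem at the same time. Thus $\Inv(R)$ is free for every almost Dedekind domain, and \eqref{eq:main} follows by comparing ranks. All we need to know about the sets $\Crit_i(R)$ is that they form a descending chain of closed sets, with intersections at limit ordinals.

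Section \ref{sect:prelim} collects the elementary facts we need. Section \ref{sect:functions} deals with groups of functions and involves no rings. In Section \ref{sect:Inv} we prove that $\Inv(R)\simeq\Cc(\M,\Z)$ (Theorem \ref{thm:Cc}) and deduce \eqref{eq:main} (Theorem \ref{thm:main}). No result of \cite{HOR,Nob,Sp1,Sp2} is used in the proofs.

Some of the ideas have earlier sources. Dividing by a fixed positive element is the usual way of representing a hyperarchimedean lattice-ordered group by functions (cf.\ \cite{Con}). The filtration argument of Lemma \ref{lemma:layers} is standard, and a form of it appears in \cite[Proposition 5.8]{Sp1}. The induction in Proposition \ref{prop:free} is modelled on Bergman's proof of N\"obeling's theorem \cite{Ber}, as presented in \cite[Theorem 5.4]{Sch}. That proof builds a basis from products of idempotents; we keep only the operation of taking differences, and this is what allows the denominators to vary from point to point.

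\section{Preliminaries}\label{sect:prelim}

\subsection{Locally constant functions}
All groups are abelian, the zero group counts as cyclic, and $\Z$ and $\Q$ have the discrete topology. The \emph{cozero set} of a function $f\colon X\to\Q$ is $\coz(f):=\{x\in X\mid f(x)\neq0\}$, and $\chi_W$ is the characteristic function of a set $W$. For a topological space $X$, we write $\C(X,\Q)$ for the group of continuous (that is, locally constant) functions $X\to\Q$, and $\Cc(X,\Q)$ for the subgroup of those whose cozero set is compact; likewise with $\Z$ in place of $\Q$. A function in $\Cc(X,\Q)$ takes only finitely many values.

\begin{lemma}\label{lemma:chi}
Let $X$ be a space with a basis of compact open sets, let $U\subseteq X$ be open and let $Y\subseteq U$. Then every $f\in\Cc(Y,\Z)$ is an integer linear combination of functions $\chi_W|_Y$, with $W$ a compact open subset of $U$.
\end{lemma}
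\begin{proof}
For $n\neq0$, the set $f^{-1}(n)$ is compact and equal to $O\cap Y$ for some open $O\subseteq U$. Cover it by finitely many compact open subsets of $O$, and let $W_n$ be their union. Then $W_n\cap Y=f^{-1}(n)$, so $f$ is the sum of the functions $n\chi_{W_n}|_Y$ over its nonzero values $n$.
\end{proof}

\subsection{The inverse topology}
From now on, $R$ is an almost Dedekind domain that is not a field, $K$ is its quotient field and $\M$ is the set of its maximal ideals. Such a ring is a one-dimensional Pr\"ufer domain, so its nonzero finitely generated fractional ideals are invertible \cite{Gil}.

For an ideal $J$, let $V(J):=\{M\in\M\mid J\subseteq M\}$. The sets $V(J)$, with $J$ nonzero and finitely generated, are a basis of the \emph{inverse topology} of $\M$. This topology is the one induced by the constructible topology of $\Spec(R)$, which is compact and Hausdorff \cite[Chapter 1 and Corollary 4.4.9]{DST}. Since all primes containing $J\neq(0)$ are maximal, each basic set $V(J)$ is clopen in the constructible topology, and hence compact. Since $V(J)\cup V(J')=V(JJ')$, every compact open subset of $\M$ is a basic set.

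\subsection{The function associated to an invertible ideal}
For $I\in\Inv(R)$ and $M\in\M$, let $\nu_I(M)$ be the integer $n$ such that $IR_M=(MR_M)^n$. By localization, $\nu_I$ determines $I$, we have $I\subseteq R$ if and only if $\nu_I\geq0$, and
\[
\nu_{IJ}=\nu_I+\nu_J,\qquad \nu_{I+J}=\min(\nu_I,\nu_J).
\]

\begin{lemma}\label{lemma:ratio}
Let $I,A\in\Inv(R)$, with $A\subseteq R$.
\begin{enumerate}[(a)]
\item The set $\coz(\nu_I)$ is compact and clopen.
\item The function $\nu_I/\nu_A$ is locally constant on $V(A)$.
\item If $W\subseteq V(A)$ is compact and open, then $\nu_A\chi_W=\nu_B$ for some $B\in\Inv(R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The invertible ideal $J:=(I+I^{-1})^{-1}$ satisfies $\nu_J=|\nu_I|$. Hence $J\subseteq R$ and $\coz(\nu_I)=V(J)$.

(b) The ratio equals $p/q$ exactly at the points of $V(A)$ where $\nu_{I^qA^{-p}}$ vanishes. These points form an open set by (a).

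(c) Write $W=V(J)$, with $J$ nonzero and finitely generated. By (b), $\nu_J/\nu_A$ takes finitely many values on $W$, and they are positive. Thus $n\nu_J\geq\nu_A$ on $W$ for some $n\geq1$, and we can take $B:=A+J^n$.
\end{proof}

\subsection{Critical ideals}
We recall the definitions of \cite{Sp1}. Call an ideal of a ring $T$ \emph{square-free} if it is not contained in the square of any maximal ideal; in particular, $T$ itself is square-free. A maximal ideal is \emph{critical} if it contains no finitely generated square-free ideal, and $\Crit(T)$ is the set of critical maximal ideals of $T$. Set $\Crit_0(R):=\M$ and, recursively,
\[
T_i:=\bigcap_{P\in\Crit_i(R)}R_P,\qquad \Crit_{i+1}(R):=\{P\in\M\mid PT_i\in\Crit(T_i)\},
\]
where the empty intersection is $K$. For a limit ordinal $i$, set $\Crit_i(R):=\bigcap_{j<i}\Crit_j(R)$. The \emph{SP-rank} of $R$ is the least $\alpha$ with $\Crit_\alpha(R)=\Crit_{\alpha+1}(R)$, and $R$ is \emph{SP-scattered} if this set is empty.

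The next fact is essentially part of \cite[Lemma 5.3]{Sp1}; here is a direct proof.

\begin{lemma}\label{lemma:closed}
The sets $\Crit_i(R)$ form a descending chain of closed subsets of $\M$.
\end{lemma}
\begin{proof}
Limit steps are clear. Suppose that $\Crit_i(R)$ is closed, and let $T:=T_i$ and $P\in\M$. The ring $TR_P$ is either $R_P$ or $K$, so $T/PT\simeq TR_P/PTR_P$ is a field or zero. Therefore $P\notin\Crit_{i+1}(R)$ if and only if $PT$ contains a finitely generated square-free ideal $B$ of $T$. In this case $B\subseteq JT$ for some nonzero finitely generated $J\subseteq P$, and so $B\subseteq QT$ for all $Q$ in the neighborhood $V(J)$ of $P$. Hence $\Crit_{i+1}(R)$ is closed.

If $P\notin\Crit_i(R)$, choose a basic neighborhood $V(J)$ of $P$ that misses $\Crit_i(R)$. Then $J^{-1}\subseteq T$, so $1\in JJ^{-1}\subseteq PT$ and $P\notin\Crit_{i+1}(R)$.
\end{proof}

\section{Free groups of functions}\label{sect:functions}

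Let $(U_i)_{i<\kappa}$ be a family of open subsets of a space $X$, indexed by an ordinal $\kappa$. Its \emph{strata} are the sets $Y_i:=U_i\setminus\bigcup_{j<i}U_j$. Given a group $G$ of functions $X\to\Q$, we set
\[
G_i:=\Bigl\{f\in G\Bigm|\coz(f)\subseteq\bigcup_{j\leq i}U_j\Bigr\},\qquad L_i:=\{f|_{Y_i}\mid f\in G_i\},
\]
and we call the groups $L_i$ the \emph{layers} of $G$.

\begin{lemma}\label{lemma:layers}
Suppose that $\coz(f)$ is a compact subset of $\bigcup_{i<\kappa}U_i$ for every $f\in G$, and that every layer is free. Then $G\simeq\bigoplus_{i<\kappa}L_i$.
\end{lemma}
\begin{proof}
As $L_i$ is free, the restriction map $G_i\to L_i$ has a homomorphic section $s_i$. Let $s\colon\bigoplus_iL_i\to G$ be the sum of the $s_i$. If $h=(h_i)\neq0$ and $i$ is the largest index with $h_i\neq0$, then $s(h)|_{Y_i}=h_i$. So $s$ is injective.

By compactness, every nonzero element of $G$ lies in some $G_i$. We show by induction on $i$ that $G_i$ is contained in the image of $s$. For $f\in G_i$, the cozero set of $g:=f-s_i(f|_{Y_i})$ is contained in $\bigcup_{j<i}U_j$. By compactness again, $g=0$ or $g\in G_j$ for some $j<i$. Hence $g$, and with it $f$, is in the image of $s$.
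\end{proof}

The following proposition is the core of the paper.

\begin{proposition}\label{prop:free}
Let $X$ be a topological space and let $G$ be a subgroup of $\Cc(X,\Q)$. If $G(x):=\{f(x)\mid f\in G\}$ is cyclic for every $x\in X$, then $G$ is free.
\end{proposition}
\begin{proof}
Extending all functions by zero to the one-point compactification, we may assume that $X$ is compact. There are an ordinal $\kappa$ and continuous maps $e_i\colon X\to\{0,1\}$, for $i<\kappa$, such that
\begin{equation}\label{eq:depends}
\text{for every $f\in G$, the value $f(x)$ depends only on $(e_i(x))_{i<\kappa}$;}
\end{equation}
for instance, take all continuous maps $X\to\{0,1\}$. We argue by induction on $\kappa$, for all compact $X$ and all $G$ at once.

For $f\in G$, define a locally constant function on the compact space $X\times X$ by
\[
\delta f(x,y):=f(x)-f(y).
\]
The kernel of $\delta$ consists of constant functions, so it is zero or infinite cyclic. It is thus enough to show that $\delta G$ is free, since then $G\simeq\ker\delta\oplus\delta G$. By \eqref{eq:depends}, the open sets
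\[
U_i:=\{(x,y)\mid e_i(x)\neq e_i(y)\}\qquad(i<\kappa)
\]
cover the compact set $\coz(\delta f)$, for every $f\in G$. By Lemma \ref{lemma:layers}, we only have to show that each layer $L_i$ of $\delta G$ is free.

The stratum $Y_i$ is the union of the compact set
\[
Z:=\{(x,y)\mid e_j(x)=e_j(y)\text{ for all }j<i,\ e_i(x)=1,\ e_i(y)=0\}
\]
and of its image under $(x,y)\mapsto(y,x)$. Since $\delta f(y,x)=-\delta f(x,y)$, restriction to $Z$ identifies $L_i$ with a subgroup $H$ of $\C(Z,\Q)$. The elements of $H$ are the functions $\delta f|_Z$, where $f\in G$ and $f(x)$ depends only on $(e_j(x))_{j\leq i}$.

For $(x,y)\in Z$, the sequence $(e_j(x))_{j<i}$ determines both $(e_j(x))_{j\leq i}$ and $(e_j(y))_{j\leq i}$. Hence $H$ satisfies \eqref{eq:depends} with respect to the maps $(x,y)\mapsto e_j(x)$, for $j<i$. Moreover, the values of $H$ at $(x,y)$ lie in $G(x)+G(y)$, which is a finitely generated subgroup of $\Q$ and therefore cyclic. As $i<\kappa$, the inductive hypothesis shows that $H$ is free.
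\end{proof}

In particular, $\Cc(X,\Z)$ is free for every space $X$.

\begin{corollary}\label{cor:strata}
Let $X$ be a Hausdorff space with a basis of compact open sets, and let $(U_i)_{i<\kappa}$ be an open cover of $X$ with strata $Y_i$. Then $\Cc(X,\Z)\simeq\bigoplus_{i<\kappa}\Cc(Y_i,\Z)$.
\end{corollary}
\begin{proof}
Let $G:=\Cc(X,\Z)$. If $f\in G_i$, then $\coz(f)\cap Y_i=\coz(f)\setminus\bigcup_{j<i}U_j$ is compact, so $L_i\subseteq\Cc(Y_i,\Z)$. Equality holds by Lemma \ref{lemma:chi}, because $\chi_W\in G_i$ for every compact open $W\subseteq U_i$. The layers are free by Proposition \ref{prop:free}, and Lemma \ref{lemma:layers} applies.
\end{proof}

\section{The structure of $\Inv(R)$}\label{sect:Inv}

\begin{theorem}\label{thm:Cc}
Let $R$ be an almost Dedekind domain. Then $\Inv(R)\simeq\Cc(\M,\Z)$; in particular, $\Inv(R)$ is free.
\end{theorem}
\begin{proof}
Identify $\Inv(R)$ with the group $G$ of the functions $\nu_I$, whose cozero sets are compact by Lemma \ref{lemma:ratio}(a). List the nonzero finitely generated ideals of $R$ as $(A_i)_{i<\kappa}$. The sets $U_i:=V(A_i)$ form an open cover of $\M$, and each stratum $Y_i$ is closed in $U_i$, hence compact.

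Division by $\nu_{A_i}$, which is positive on $Y_i$, maps the layer $L_i$ isomorphically onto a group $H_i$ of functions $Y_i\to\Q$. We have
\[
\C(Y_i,\Z)\subseteq H_i\subseteq\C(Y_i,\Q),
\]
the first inclusion by Lemmas \ref{lemma:chi} and \ref{lemma:ratio}(c), and the second by Lemma \ref{lemma:ratio}(b). The values of $H_i$ at a point $M$ lie in the cyclic group $\nu_{A_i}(M)^{-1}\Z$, so $H_i$ is free by Proposition \ref{prop:free}. Every element of $H_i$ takes finitely many values, and so has a nonzero multiple in $\C(Y_i,\Z)$. Thus the free groups $H_i$ and $\C(Y_i,\Z)$ have the same rank, and they are isomorphic. By Lemma \ref{lemma:layers} and Corollary \ref{cor:strata},
\[
\Inv(R)\simeq\bigoplus_{i<\kappa}L_i\simeq\bigoplus_{i<\kappa}\C(Y_i,\Z)\simeq\Cc(\M,\Z).\qedhere
\]
\end{proof}

We can now obtain \cite[Theorem 5.9]{Sp1}.

\begin{theorem}\label{thm:main}
If $R$ is an SP-scattered almost Dedekind domain of SP-rank $\alpha$, then $\Inv(R)$ is free and
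\[
\Inv(R)\simeq\bigoplus_{i<\alpha}\Cc(\Crit_i(R)\setminus\Crit_{i+1}(R),\Z).
\]
\end{theorem}
\begin{proof}
For $i<\alpha$, let $U_i:=\M\setminus\Crit_{i+1}(R)$. By Lemma \ref{lemma:closed} and the definition at limit ordinals, these sets are open and $\bigcup_{j<i}U_j=\M\setminus\Crit_i(R)$ for every $i\leq\alpha$. Hence they cover $\M$, and their strata are the sets $\Crit_i(R)\setminus\Crit_{i+1}(R)$. The claim follows from Theorem \ref{thm:Cc} and Corollary \ref{cor:strata}.
\end{proof}

\begin{remark}
Let $\Omega\subseteq\M$ be open. If in the proof of Theorem \ref{thm:Cc} we list only the ideals $A_i$ with $V(A_i)\subseteq\Omega$, we get
\[
\{I\in\Inv(R)\mid\coz(\nu_I)\subseteq\Omega\}\simeq\Cc(\Omega,\Z).
\]
Take $\Omega=\M\setminus\Crit_\alpha(R)$, for an arbitrary ordinal $\alpha$. The left-hand side is then the kernel of the extension map $\Inv(R)\to\Inv(T_\alpha)$, since $IT_\alpha=T_\alpha$ if and only if both $I$ and $I^{-1}$ are contained in $T_\alpha$. By Corollary \ref{cor:strata}, this kernel is isomorphic to the direct sum in \eqref{eq:main}, as stated in \cite[Proposition 5.8]{Sp1}. Here, as in \cite{Sp1}, the isomorphisms are isomorphisms of groups; they depend on choices and need not respect the order.
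\end{remark}

\begin{remark}
N\"obeling's theorem is the case of Proposition \ref{prop:free} in which $G=\C(X,\Z)$ and $X$ is the Stone--\v{C}ech compactification of a discrete set. It cannot be applied to the groups $H_i$ by clearing denominators. Indeed, for $M\in Y_0=V(A_0)$ and $t\in M\setminus M^2$, the ideal $A_0+tR$ gives an element of $H_0$ with value $1/\nu_{A_0}(M)$ at $M$, and $\nu_{A_0}$ can be unbounded \cite[Example 3.4.2]{FHL}.
\end{remark}

\end{document}
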